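\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Royal manifolds of cohomogeneity one]{The symmetrized bidisc and the royal manifolds of cohomogeneity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

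\begin{abstract}
Agler, Lykova and Young characterized the symmetrized bidisc as the only flatly fibered royal manifold that is regular, synchronous and sharp at every point off its royal disc. We show that regularity and synchrony can be omitted, and that sharpness at a single point is enough. We then classify the royal manifolds of cohomogeneity one in every dimension, allowing any bounded symmetric domain as royal variety and assuming neither a fibration nor hyperbolicity. Sharpness at one point singles out, up to a symmetric factor, the symmetrized bidisc, the tetrablock, the other quotients of Lie balls studied by Ghosh and Zwonek, a series of domains in $\C^{2m+1}$, and two exceptional domains in $\C^9$ and $\C^{15}$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An action of a Lie group has \emph{cohomogeneity one} if it is proper and has an orbit of real codimension one. The automorphism group of a bounded domain always acts properly, so for such a domain the condition says that the orbits depend on one real parameter. This is the first case beyond the homogeneous domains, of which the symmetric ones were classified by \'E.~Cartan. Two much-studied examples are the \emph{symmetrized bidisc}
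\[
G=\{(z+u,zu):z,u\in\D\},
\]
where $\D$ is the open unit disc, and the \emph{tetrablock}
\[
\{x\in\C^3:1-x_1z-x_2u+x_3zu\ne0\text{ for all }z,u\in\overline\D\}.
\]

Agler, Lykova and Young \cite{ALY} isolated the following properties of $G$. A complex geodesic is the range of an analytic disc that has a holomorphic left inverse.
\begin{enumerate}
\item[(P1)] Exactly one complex geodesic, $\mathcal R=\{(2z,z^2):z\in\D\}$, is invariant under $\Aut G$, and restriction is a bijection $\Aut G\to\Aut\mathcal R$.
\item[(P2)] Each point of $\mathcal R$ lies on exactly one complex geodesic that meets $\mathcal R$ nowhere else and has a nontrivial stabilizer. These geodesics partition $G$.
\end{enumerate}
They asked whether (P1) and (P2) determine $G$, and they proposed the classification of complex manifolds with a one-parameter family of orbits. Their main theorem characterizes $G$ by five conditions: the existence of a royal disc, the existence of a flat fibration, regularity (differentiability and nondegeneracy of the action), synchrony (a relation between the eigenvalues of isotropy), and sharpness at every point off the royal disc.

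We need three of these notions, in a wider setting. Let $D$ be a closed complex submanifold of positive dimension and codimension in a complex manifold $\Omega$, and suppose that $D$ is isomorphic to a bounded symmetric domain. Let $\Ga$ be the identity component of $\Aut D$. An \emph{action on $(\Omega,D)$} is a continuous action of $\Ga$ by automorphisms of $\Omega$ that extends its action on $D$.

We call $\Omega$ a \emph{royal manifold}, with \emph{royal variety} $D$, if every automorphism of $\Omega$ preserves $D$ and is determined by its restriction to $D$, and every element of $\Ga$ extends to an automorphism of $\Omega$. For a disc $D$ this is the definition in \cite{ALY}. A royal manifold always carries an action (Lemma \ref{regular}).

A \emph{flat fibration} for an action is a partition of $\Omega$ into properly embedded Euclidean balls $E_\la$, $\la\in D$, with $E_\la\cap D=\{\la\}$ and $gE_\la=E_{g\la}$ for $g\in\Ga$. If the leaves are not discs we require also that some orbit have real codimension one. For $\mu\in E_\la$, let $P(\mu)$ be the Poincar\'e distance from $\mu$ to $\la$ in $E_\la$.

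For a vector $\al$ tangent to $D$, let $X_\al$ be the infinitesimal transvection of $D$ along $\al$, regarded as a vector field on $\Omega$. The action is \emph{sharp at} $\mu\in E_\la\setminus\{\la\}$ if
\begin{equation}\label{sharp}
e^{2P(\mu)}X_{i\al}(\mu)=iX_\al(\mu)
\end{equation}
for some nonzero $\al\in T_\la D$. It is \emph{weakly sharp at} $\mu$ if \eqref{sharp} holds for some nonzero $\al$ tangent to $D$ at any point. For a disc, \eqref{sharp} is the equation of \cite{ALY}, which is written there in terms of a parametrization of $D$. Whether that parametrization is fixed or is adapted to the point, the hypothesis of \cite{ALY} implies weak sharpness on every orbit other than $D$.

\begin{thmA}
The following are equivalent for a complex manifold $\Omega$.
\begin{enumerate}
\item $\Omega$ is isomorphic to $G$.
\item For some properly embedded disc $D$ there is an action on $(\Omega,D)$ which has a flat fibration by discs and is sharp at one point.
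\item $\Omega$ has a royal disc and a flat fibration by discs, and the action is weakly sharp at two points in different orbits.
\end{enumerate}
In {\rm(3)}, one point is not enough.
\end{thmA}

Regularity and synchrony have disappeared, and (2) assumes nothing about the full automorphism group of $\Omega$.

To describe what happens without sharpness we need some models. Each row of the following table gives a bounded symmetric domain $\Delta$ and a quadratic map $Q$ into a Euclidean space $N$.
\begin{equation}\label{table}
\begin{array}{l|l|c}
\Delta&Q(z)&\dim\Delta+\dim N\\ \hline
\text{Lie ball }L_n,\ n\ge1&\frac12(z_1^2+\dots+z_n^2)&n+1\\
\D\times\B_m,\ m\ge2&(z_0z_1,\dots,z_0z_m)&2m+1\\
I_{2,3}\ (2\times3\text{ matrices})&\text{the three $2\times2$ minors}&9\\
II_5\ (\text{skew }5\times5\text{ matrices})&\text{the five $4\times4$ Pfaffians}&15
\end{array}
\end{equation}
We use the Euclidean norm in the independent entries of $z$. In each case $\Delta=\{t_1<1\}$, where $t_1\ge t_2\ge0$ are defined by $|z|^2=t_1^2+t_2^2$ and $|Q(z)|=t_1t_2$. Put
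\begin{equation}\label{defM}
M(\Delta)=\{(z,w):1-\ip z\zeta+\ip w{Q(\zeta)}\ne0\text{ for all }\zeta\in\overline\Delta\}.
\end{equation}
As $L_1$ is a disc and $L_2$ is a bidisc, $M(L_1)$ and $M(L_2)$ are linearly equivalent to $G$ and to the tetrablock. The identity component of $\Aut\Delta$ acts on $M(\Delta)$. For $0<r\le1$, let $M_r(\Delta)$ be the union of the orbits of the points $(0,w)$ with $|w|<r$. We shall see that $M_1(\Delta)=M(\Delta)$, and we write $G_r$ for $M_r(L_1)$. For $n\ge1$ and $0<R\le\infty$, put
\[
W^n_R=\{(g0,gu):g\in\Aut\B_n,\ u\in\C^n,\ |u|<R\}\subset\B_n\times\PP^n .
\]
Throughout, $D'$ denotes a bounded symmetric domain or a point.

\begin{thmB}
Up to isomorphism, the royal manifolds of cohomogeneity one are precisely
\[
M_r(\Delta)\times D'\quad(0<r\le1)\qquad\text{and}\qquad W^n_R\times D'\quad(n\ge1,\ 1<R\le\infty),
\]
with $\Delta$ as in \eqref{table}. Different data give non-isomorphic manifolds. Those of the first kind are bounded domains, and those of the second kind are not holomorphically separable.
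\end{thmB}

\begin{thmC}
A complex manifold $\Omega$ is isomorphic to some $M(\Delta)\times D'$ if and only if, for some $D$, there is an action on $(\Omega,D)$ which has a flat fibration and is sharp at one point. In that case $D\cong\Delta\times D'$. In particular, if $D$ is a bidisc, then $\Omega$ is the tetrablock or $G\times\D$.
\end{thmC}

We also answer the question about (P1) and (P2): every $G_r$ has both properties, so they do not determine $G$.

The closest earlier work is Isaev's classification of hyperbolic surfaces with three-dimensional automorphism group \cite{Is}. He points out that his method applies to all proper actions of three-dimensional groups on surfaces. The two-dimensional case of Theorem B can be extracted from that work, and we do not claim the surfaces $G_r$ and $W^1_R$ as new, although our proof is independent. Bhattacharyya, Biswas and Maitra \cite{BBM} located $G$ in Isaev's list and deduced further characterizations of $G$. Pseudoconcave surfaces akin to $W^1_R$ are studied in \cite{GIL}. The domain $M(L_n)$ is the image of $L_{n+1}$ under $(z,z_{n+1})\mapsto(z,Q(z)+\frac12z_{n+1}^2)$, and so is the domain $\mathbb L_{n+1}$ of Ghosh and Zwonek. Its automorphisms were found in \cite{JP} for $n=1$, in \cite{Yo} for $n=2$ and in \cite{GZ} in general.

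We have not found the domains from the last three rows of \eqref{table} in the literature. The four rows are, however, the noncompact counterparts of the types B, C, D and E in Takagi's list of homogeneous hypersurfaces in projective space \cite{Ta}, which suggested them. Our division into cases parallels the distinction between standard and non-standard structures for compact groups \cite{Ak,AS}. Manifolds of cohomogeneity one that have no symmetric royal variety are not treated here.

Section 1 studies the models. Section 2 derives a normal form for an action along $D$ and proves Theorem B. Section 3 proves Theorems A and C. A short final section treats (P1) and (P2), and shows that properness cannot be dropped from Theorem B.

Manifolds are connected, Hausdorff and second countable. Inner products are linear in the first variable. We often use the fact that a real-analytic map of complex manifolds which is holomorphic near one point is holomorphic everywhere.

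\section{The action of automorphisms on the models}

\subsection{Actions extending the action on $D$}

We recall some facts from \cite{Lo}. Realize $D$ as a bounded convex circled domain in a space $T=\bigoplus T_j$, with one summand for each irreducible factor. The group $\Ga$ is semisimple without compact factors, and each of its compact subgroups fixes a point of $D$. The stabilizer $K$ of $0$ is compact, connected and linear. Its center $Z_K$ is the torus of maps that act on each $T_j$ by a unimodular scalar. We write $\rho_\eta\in Z_K$ for multiplication by $\eta$, where $|\eta|=1$.

Let $\g$ and $\kk$ be the Lie algebras of $\Ga$ and $K$. The complexification $\g_\C$ is spanned by $\kk_\C$, the constant fields $e_\al=\al\,\partial_z$, and quadratic fields $f_\al$ that are conjugate-linear in $\al\in T$. We have
\[
X_\al=e_\al+f_\al,\qquad[e_\al,e_\beta]=[f_\al,f_\beta]=0,\qquad[e_\al,f_\beta]\in\kk_\C,
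\]
and $e_\al,f_\al$ depend $K$-equivariantly on $\al$. For the unit ball, $f_\al=-\ip z\al z\,\partial_z$. If $\al\ne0$, then $X_\al$ generates a closed noncompact subgroup, so it vanishes nowhere on a manifold on which $\Ga$ acts properly.

An action on $(\Omega,D)$ is real-analytic by the theorem of Bochner and Montgomery \cite[Chapter V]{MZ}. Hence $\g_\C$ acts by holomorphic vector fields on $\Omega$, which we denote by the same letters. Let $\g_x\subset\g_\C$ consist of the fields that vanish at $x$. Let $N=T_0\Omega/T$, with a $K$-invariant norm, and let $N_r$ be its open ball of radius $r$. A \emph{slice} is a $K$-equivariant holomorphic germ $\sigma:(N,0)\to(\Omega,0)$ transversal to $D$. Slices exist because a compact group can be linearized at a fixed point.

Suppose that the action has cohomogeneity one. By the slice theorem \cite{Pa}, $K$ is transitive on the unit sphere of $N$, and the stabilizer $H\subset K$ of a unit vector is a principal isotropy group. Thus every stabilizer $\Ga_x$ contains a conjugate of $H$. The space $\Omega/\Ga$ is $[0,1)$ or $[0,1]$, with $D$ corresponding to $0$, and its interior points are principal orbits \cite{BB}. By the classification of groups transitive on spheres \cite[7.13]{Be}, the following holds.
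\begin{enumerate}
\item[(S)] The image of $K$ in $U(N)$ is $U(c)$, or $SU(c)$ with $c\geq2$, or $Sp(c/2)$, or $U(1)Sp(c/2)$, where $c=\dim N$.
\end{enumerate}
Each of these groups has a nontrivial center, which is the image of $Z_K$. So $Z_K$ acts on $N$ by a nontrivial character $\chi$. We write $T^H$ for the space of vectors in $T$ fixed by $H$.

\begin{lemma}\label{fibration}
Suppose that the action has cohomogeneity one and that $T^H=0$. Then each $\Ga_x$ fixes exactly one point $\pi(x)$ of $D$. The fiber $E=\pi^{-1}(0)$ is connected and contains every slice, and $\Ga\times_KE\to\Omega$ is a real-analytic diffeomorphism.

If $\rho_{-1}$ acts trivially on $N$, then the hypothesis $T^H=0$ holds, and $E$ is the fixed set of $\rho_{-1}$ in $\Omega$.
\end{lemma}

\begin{proof}
The compact group $\Ga_x$ has a fixed point in $D$. It has only one, because it contains a conjugate of $H$. If $S$ is a small real-analytic transversal to the orbit at $x$, as in the slice theorem, then $\Ga_y\subset\Ga_x$ for $y\in S$. Hence $\pi(gy)=g\pi(x)$, and so $\pi$ is real-analytic and equivariant. Therefore $\Omega=\Ga\times_KE$. This is diffeomorphic to $D\times E$, so $E$ is connected. Each $\sigma(w)$ is fixed by a $K$-conjugate of $H$, so it lies in $E$.

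If $\rho_{-1}$ is trivial on $N$, then $\rho_{-1}\in H$, so $T^H=0$. Moreover $\Ga_x$ contains the symmetry of $D$ at $\pi(x)$, and can contain no other symmetry. This gives the last assertion.
\end{proof}

\begin{lemma}\label{summands}
Let $N$ be a $K$-submodule of $T\otimes T$ on whose unit sphere $K$ is transitive. Then $D=\Delta\times D'$, where the group of $D'$ acts trivially on $N$, and one of the following holds.
\begin{enumerate}
\item $\Delta$ and $N$ are as in \eqref{table}. The module $N$ occurs exactly once in $S^2T$. It occurs in $\Lambda^2T$ only if $\Delta=\D\times\B_m$ with $m\ge1$.
\item $\Delta$ is $\B_2$ or $\B_3$, and $N$ is the exterior square of its tangent space. It occurs exactly once in $T\otimes T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The irreducible module $N$ occurs in some $T_i\otimes T_j$, and $\chi$ determines $\{i,j\}$. If $i\ne j$, then $T_i\otimes T_j$ is irreducible, and (S) forces the two factors to be $\D$ and $\B_m$ with $m\ge1$. If $i=j$, the irreducible summands of $T_i\otimes T_i$ are as follows.
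\[
\begin{array}{l|l}
I_{p,q},\ 1\le p\le q&(S^2\C^p\text{ or }\Lambda^2\C^p)\otimes(S^2\C^q\text{ or }\Lambda^2\C^q)\\
II_n,\ n\ge5&\text{highest weights }(2,2),\ (2,1,1),\ (1,1,1,1)\text{ of }U(n)\\
III_n,\ n\ge3&\text{highest weights }(4),\ (3,1),\ (2,2)\text{ of }U(n)\\
IV_n,\ n=3\text{ or }n\ge5&S^2_0\C^n,\ \Lambda^2\C^n,\ \C\\
V&\text{dimensions }10,\ 120,\ 126\text{ for }Spin(10)\\
VI&\text{dimensions }27,\ 351,\ 351\text{ for }E_6
\end{array}
\]
Condition (S) leaves only $S^2\C$ for the disc, $\Lambda^2\C^q$ for $\B_2$ and $\B_3$, $\Lambda^2\otimes\Lambda^2$ for $I_{2,2}=L_4$ and $I_{2,3}$, $\Lambda^4\C^5$ for $II_5$, and $\C$ for $IV_n$.
\end{proof}

\subsection{The domains $M_r(\Delta)$}

Let $D=\Delta$ be as in \eqref{table}, and write $M=M(\Delta)$. The map $Q$ is $K$-equivariant for a unitary action on $N$ that is transitive on spheres. The polynomial
\[
h(z,\zeta)=1-\ip z\zeta+\ip{Q(z)}{Q(\zeta)}
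\]
is a product of powers of the generic norms of the irreducible factors of $\Delta$. Hence, for $g\in\Ga$,
\[
h(gz,g\zeta)=j_g(z)h(z,\zeta)\overline{j_g(\zeta)},
\]
with $j_g$ holomorphic and zero-free near $\overline\Delta$; see \cite{Lo}.

Give $V=\C\oplus T\oplus N$ the Hermitian form $|t|^2-|z|^2+|w|^2$. The vectors $\hat z=(1,z,Q(z))$ span $V$, and $h$ is their Gram kernel. So $\hat z\mapsto j_g(z)^{-1}\widehat{gz}$ extends to a linear isometry of $V$, and $\Ga$ acts on $\PP(V)$. The set $M$ consists of the lines that are orthogonal to no $\hat\zeta$ with $\zeta\in\overline\Delta$. It is therefore open and invariant.

Replacing $\zeta$ by its multiples in \eqref{defM}, we see that
\begin{equation}\label{toG}
(\ip z\zeta,\ip w{Q(\zeta)})\in G\qquad\text{for }(z,w)\in M,\ \zeta\in\overline\Delta,
\end{equation}
and that $M$ is stable under $(z,w)\mapsto(\eta z,\eta^2w)$ for $|\eta|\le1$. So $M$ is a bounded domain. Since $Q(\overline\Delta)$ is the closed unit ball of $N$, we have $(0,w)\in M$ if and only if $|w|<1$.

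We identify $\Delta$ with the orbit of $0$, which is the graph of $Q$ over $\Delta$. It is closed in $M$, because $h(\zeta,\zeta)=0$ on $\partial\Delta$. Hence $\Ga$ is closed in $\Aut M$, and acts properly by H.~Cartan's theorem. The action has cohomogeneity one, and Lemma \ref{fibration} gives
\[
M=\Ga\times_KN_1,\qquad M_r(\Delta)=\Ga\times_KN_r .
\]
The translates of $N_r$ form a flat fibration of $M_r(\Delta)$.

Let $Q(\cdot,\cdot)$ be the symmetric bilinear map associated with $Q$. Define a conjugate-linear operator $A_w$ on $T$ by $\ip{A_w\al}\beta=2\ip w{Q(\al,\beta)}$. The field $e_\al$ is induced by the linear map $(t,z,w)\mapsto(0,t\al,2Q(\al,z))$. The field $f_\al$ is induced by minus the adjoint of this map for the form on $V$, namely $(t,z,w)\mapsto(\ip z\al,A_w\al,0)$. Thus
\begin{equation}\label{model}
f_\al=e_{A_w\al}\qquad\text{at the point }(0,w).
\end{equation}
As a real operator, $A_w$ is symmetric, with quadratic form $2\operatorname{Re}\ip w{Q(\al)}$. We have $2t_1t_2\le t_1^2+t_2^2$, equality is attained, and $K$ is transitive on spheres in $N$. Therefore
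\begin{equation}\label{eigen}
\text{the largest eigenvalue of $A_w$ is $|w|$.}
\end{equation}
On $M_r(\Delta)\times D'$ the same statements hold, with $A_w$ extended by zero.

\subsection{The manifolds $W^n_R$}

Regard $\B_n$ as the set of positive lines in $\PP^n$ for a Hermitian form $[\cdot,\cdot]$ of signature $(1,n)$. Define an invariant function $\delta:\B_n\times\PP^n\to[0,\infty]$ by
\begin{equation}\label{delta}
[z,z][u,u]=(1-\delta(z,u)^2)\,|[u,z]|^2 .
\end{equation}
Then $\delta(0,u)=|u|$, so $W^n_R=\{\delta<R\}=\Ga\times_KN_R$ with $N=\C^n$. The action has cohomogeneity one, with $D$ the diagonal. Note that $W^n_1=\B_n\times\B_n$, and that the algebra $\g_{(z,u)}$ determines the unordered pair $\{z,u\}$.

\begin{lemma}\label{sections}
Let $\Omega=W^n_R\times D'$ with $R>1$, and let $l\ge0$. Every holomorphic section over $\Omega$ of the pullback of $\mathcal O_{\PP^n}(l)$ is a polynomial of degree at most $l$ in the affine coordinate $u$, with coefficients holomorphic on $D=\B_n\times D'$.
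\end{lemma}

\begin{proof}
Subtract the Taylor polynomial of degree $l$ in $u$ at $u=z$. If the remainder is nonzero, it vanishes along $D$ to some exact order $d>l$. After applying an element of $\Ga$, we may assume that its Taylor series at the origin begins with $p(u-z)$, where $p\ne0$ is homogeneous of degree $d$. Averaging against $\eta^{-d}$ over the maps $\rho_\eta$ gives a global section equal to $p(u-z)$ near the origin, and hence everywhere. But $p(u-z)$ has a pole along the hyperplane at infinity, and this hyperplane meets $\Omega$ because $R>1$.
\end{proof}

\subsection{Automorphisms of the models}

We use two theorems on homogeneous domains. A bounded domain on which a connected unimodular Lie group of automorphisms acts transitively is symmetric (Hano \cite{Ha}). A homogeneous Kobayashi hyperbolic manifold is isomorphic to a bounded domain (Nakajima \cite{Na}).

\begin{proposition}\label{royalmodels}
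The manifolds listed in Theorem B are royal, and different data give non-isomorphic manifolds.
\end{proposition}

\begin{proof}
Let $\Omega$ be one of them, and suppose first that it is not $W^n_\infty\times D'$. Then $\Omega$ is hyperbolic. For $W^n_R\times D'$ this holds because small open sets of the hyperbolic base $D$ have hyperbolic preimages \cite[Theorem 3.2.15]{Ko}. So $\Aut\Omega$ is a Lie group acting properly. Let $\mathcal A$ be its identity component.

\emph{Only the identity fixes $D$ pointwise.} The automorphisms that fix $D$ pointwise form a compact Lie group $\mathcal C$ normalized by $\Ga$. The identity component of the automorphism group of $\mathcal C$ is compact, and $\Ga$ has no nontrivial continuous homomorphism to a compact group. Hence each $\phi\in\mathcal C$ commutes with $\Ga$, and $\g_{\phi(x)}=\g_x$.

In $M_r(\Delta)\times D'$, $\phi$ preserves the fixed set $N_r$ of $\rho_{-1}$. By \eqref{model}, $\g_{(0,w)}$ determines $A_w$, and hence $w$. So $\phi$ is the identity on $N_r$, and therefore everywhere. In $W^n_R\times D'$, a point $x$ with $u\notin\overline\B_n$ is determined by $\g_x$. So $\phi$ is the identity on an open set, and therefore everywhere.

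\emph{$\Omega$ is not homogeneous.} For $W^n_R\times D'$ this follows from Nakajima's theorem and Lemma \ref{sections} with $l=0$. Suppose that $M_r(\Delta)\times D'$ is homogeneous. The logarithm of the modular function of $\mathcal A$ vanishes on the compact stabilizer of $0$. It descends to a function on $\Omega$ invariant under the maps $\rho_\eta$. These have weights $1$ and $2$ on $T_0\Omega$, so the function has a critical point at $0$. Thus $\mathcal A$ is unimodular, and $\Omega$ is symmetric by Hano's theorem.

Let $\iota$ be the symmetry of $\Omega$ at $0$. The automorphism $\iota\rho_{-1}$ has derivative $(z,w)\mapsto(z,-w)$ at $0$, so it commutes with $K$ by Cartan's uniqueness theorem. By weights and Lemma \ref{summands}, it has the form $(z,w)\mapsto(z,-w+cQ(z))$ for a constant $c$. Apply \eqref{toG} to the image of $(\zeta,Q(\zeta))$ and let $t_1(\zeta),t_2(\zeta)\to1$. We obtain $(2,c-1)\in\overline G$, so $c=2$. Then $\iota\rho_{-1}$ is a nontrivial element of $\mathcal C$, a contradiction.

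\emph{$D$ is invariant.} The tangent space at $0$ to the orbit $\mathcal A0$ is $K$-invariant and contains $T$. As $N$ is irreducible over $\R$ and $\Omega$ is not homogeneous, it equals $T$. So $\mathcal A0=D$. Any automorphism maps $D$ to an $\mathcal A$-orbit of the same dimension. All $\Ga$-orbits other than $D$ are real hypersurfaces, so this orbit is $D$.

\emph{The case $R=\infty$.} By Lemma \ref{sections} with $l=0$, an automorphism $\phi$ of $W^n_\infty\times D'$ covers an automorphism $\psi=(\psi_1,\psi_2)$ of the base $\B_n\times D'$. It acts on the sections of the relative anticanonical bundle $\mathcal O(n+1)$. By Lemma \ref{sections} these define the Veronese embedding of each fiber. Hence $\phi(y,u)=(\psi(y),\Phi(y)u)$, with $\Phi$ holomorphic into $PGL_{n+1}(\C)$.

The fiber over $y=(z,z')$ is the complement of the hyperplane $z^\perp$. So $\Phi(y)z^\perp=\psi_1(y)^\perp$. Both hyperplanes depend antiholomorphically on $y$, so polarization gives $\Phi(\tilde y)z^\perp=\psi_1(y)^\perp$ for all $y,\tilde y$. Thus $\Phi$ is constant and permutes the hyperplanes $z^\perp$, $z\in\B_n$. It follows that $\Phi\in\Aut\B_n$ and $\psi_1(y)=\Phi z$. So $\phi$ preserves $D$ and is determined by its restriction to $D$.

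\emph{Isomorphisms.} An isomorphism between two of the manifolds conjugates their groups $\Ga$ and matches their royal varieties. We may assume that it preserves $0$, so that it is linear on $D$ and intertwines the modules $N$. The weight of $\rho_\eta$ on $N$ distinguishes the two families. The factor of $D$ that acts nontrivially on $N$ determines $\Delta$ or $n$, and also $D'$.

In the first family the isomorphism intertwines the operators $A_w$ by \eqref{model}, so it preserves $r$ by \eqref{eigen}. In the second we may assume that it is the identity on $D$. It is then equivariant and preserves the algebras $\g_x$. So it is the identity map where $u\notin\overline\B_n$, and $R$ is preserved.
\end{proof}

\section{Royal manifolds}

\subsection{Regularity of the action}

\begin{lemma}\label{regular}
\begin{enumerate}
\item On a royal manifold, extension of automorphisms defines an action of $\Ga$ and identifies $\Ga$ with the identity component of $\Aut\Omega$.
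\item If an action has a flat fibration, then $\Ga\times_KE_0\to\Omega$ is a homeomorphism. In particular the action is proper.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With the compact-open topology, $\Aut\Omega$ is a Polish group. Restriction maps an open subgroup of it continuously and bijectively onto $\Ga$. A continuous bijective homomorphism of Polish groups is a homeomorphism \cite[Section 9]{Ke}.

(2) The map is smooth and bijective. By Sard's theorem and invariance of domain, the two manifolds have the same dimension and the map is a homeomorphism.
\end{proof}

\subsection{A normal form along $D$}

In this subsection we consider any action for which $N$ is irreducible. Then $\rho_\eta$ acts on $N$ as $\eta^k$ for an integer $k$.

\begin{lemma}\label{normal}
For each slice $\sigma$ there are unique holomorphic germs $q_\al:N\to T$ and $v_\al:N\to N$ such that
\begin{equation}\label{qv}
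f_\al(\sigma(w))=e_{q_\al(w)}(\sigma(w))+\sigma'(w)v_\al(w).
\end{equation}
They are conjugate-linear in $\al$ and $K$-equivariant in $(\al,w)$. Moreover:
\begin{enumerate}
\item If two actions have slices $\sigma_1,\sigma_2$ with the same $N,q,v$, then the map $g\sigma_1(w)\mapsto g\sigma_2(w)$, for $g$ near the identity, is a biholomorphism near $0$.
\item $q=0$ unless $k\in\{1,2\}$, in which case $q$ is homogeneous of degree $2/k$. Also $v=0$ unless $k=1$, in which case $v$ is quadratic.
\item If $v=0$ then, with the dot denoting the action of $\kk_\C$ on $N$,
\begin{equation}\label{integrable}
[e_{q_\al(w)},f_\beta]\cdot w=[e_{q_\beta(w)},f_\al]\cdot w .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Use $(z,w)\mapsto\exp(e_z)\sigma(w)$ as a chart at $0$. In this chart $K$ acts linearly, $D=\{w=0\}$, and $e_\al=\al\,\partial_z$. The $z$-derivatives of the coefficients of $f_\al$ are the coefficients of the linear fields $[e_\beta,f_\al]\in\kk_\C$. Integrating, we find
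\begin{equation}\label{form}
f_\al=f_\al|_D+([e_z,f_\al]\cdot w)\,\partial_w+q_\al(w)\,\partial_z+v_\al(w)\,\partial_w ,
\end{equation}
where $q_\al(0)=0$ and $v_\al(0)=0$. So $N,q,v$ determine all of $\g_\C$ in the chart, which proves (1). Equivariance under $\rho_\eta$ gives
\[
q_\al(\eta^kw)=\eta^2q_\al(w),\qquad v_\al(\eta^kw)=\eta^{k+1}v_\al(w),
\]
which proves (2). Statement (3) is the $w$-component of $[f_\al,f_\beta]=0$ at $z=0$.
\end{proof}

When $k\ne0$, let $Z\in\kk_\C$ be the multiple of $z\,\partial_z$ that acts on $N$ as the identity. The \emph{radius} of a slice is the largest $r\in(0,\infty]$ such that the slice continues holomorphically to $N_r$.

\begin{lemma}\label{continue}
Let $k\ne0$, and let $\sigma$ be a slice of radius $r$. Then $\sigma:N_r\to\Omega$ is an equivariant injective immersion, and \eqref{qv} holds on $N_r$. At each point $\sigma(w)$, the map $(\al,\xi)\mapsto e_\al+\sigma'(w)\xi$ is an isomorphism of $T\oplus N$ onto the tangent space. If $r<\infty$, then $\sigma$ is proper.
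\end{lemma}

\begin{proof}
Equivariance, \eqref{qv} and the relation $\sigma'(w)w=Z(\sigma(w))$ persist by the identity theorem. So, for $t>0$, the flow $\exp(-tZ)$ takes $\sigma(w)$ to $\sigma(e^{-t}w)$. This flow is injective and locally biholomorphic, and it multiplies each $e_\al$ by a scalar. All assertions but the last therefore follow from their validity near $0$.

Suppose that $\sigma(w_j)\to x$ and $|w_j|\to r<\infty$. The flow of $Z$ exists for some time $\eps>0$ on a neighborhood of the compact set $Kx$. For large $j$ this neighborhood contains the image of the sphere of radius $|w_j|$. Then $w\mapsto\exp(\eps Z)\sigma(e^{-\eps}w)$ continues $\sigma$ to the ball of radius $e^\eps|w_j|$. For large $j$ this exceeds $r$, a contradiction.
\end{proof}

\subsection{The synchronous case}

For a royal disc, the condition $k=2$ is the synchrony of \cite{ALY}. The next result does not require $\Omega$ to be royal.

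\begin{proposition}\label{synchronous}
Suppose that an action has cohomogeneity one, that $k=2$, and that $q\ne0$ for a slice $\sigma$. Then $D=\Delta\times D'$ with $\Delta$ as in \eqref{table}. After rescaling $\sigma$ we have $q_\al(w)=A_w\al$. The radius $r$ of $\sigma$ is then at most $1$, and $\Omega$ is equivariantly isomorphic to $M_r(\Delta)\times D'$.
\end{proposition}

\begin{proof}
By Lemma \ref{normal}, $v=0$ and $q$ is linear. Identifying conjugate-linear operators on $T$ with tensors, we see that $q$ embeds $N$ in $T\otimes T$. So Lemma \ref{summands} applies.

We use \eqref{integrable} to show that $q$ takes values in $S^2T$. For a ball,
\[
[e_\beta,f_\al]=-(\ip\beta\al z+\ip z\al\beta)\,\partial_z .
\]
In case (2) of Lemma \ref{summands}, take orthonormal vectors $\eps_1,\eps_2$ and $w=\eps_1\wedge\eps_2$. Then $q_{\eps_1}(w)=c\eps_2$ and $q_{\eps_2}(w)=-c\eps_1$ with $c\ne0$. Equation \eqref{integrable} for $\al=\eps_1$, $\beta=\eps_2$ reads $-3cw=3cw$. So this case does not occur.

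If $\Delta=\D\times\B_m$ with $m\ge1$, take unit vectors $\eps_1,\eps_2$ in the two factors and $w=\eps_1\otimes\eps_2$. Then $q_{\eps_1}(w)=c\eps_2$ and $q_{\eps_2}(w)=c'\eps_1$, and \eqref{integrable} reads $-2cw=-2c'w$. So $q$ is symmetric.

In every case, therefore, $q$ and $w\mapsto A_w$ are nonzero elements of the one-dimensional space $\operatorname{Hom}_K(N,S^2T)$. After rescaling they are equal.

Suppose that $r>1$, and let $|w|=1$. By \eqref{eigen}, $A_w\al=\al$ for some $\al\ne0$. Then $X_{i\al}=i(e_\al-f_\al)$ vanishes at $\sigma(w)$, contrary to properness. So $r\le1$.

By Lemma \ref{fibration}, $\Omega=\Ga\times_KE$, where the fixed set $E$ of $\rho_{-1}$ is a connected complex manifold of dimension $\dim N$. By Lemma \ref{continue}, $\sigma(N_r)$ is open and closed in $E$, and so equals $E$. Hence $g\cdot(0,w)\mapsto g\sigma(w)$ is a real-analytic diffeomorphism of $M_r(\Delta)\times D'$ onto $\Omega$. It is holomorphic near $0$ by \eqref{model} and Lemma \ref{normal}(1), and so is holomorphic everywhere.
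\end{proof}

\subsection{The remaining cases}

\begin{lemma}\label{dichotomy}
Suppose that an action has cohomogeneity one.
\begin{enumerate}
\item If $T^H=0$, then $v=0$ for every slice.
\item If $T^H\ne0$, then $k=\pm1$ and $D=\B_n\times D'$. If $T_1=\C^n$ corresponds to the first factor, then $N\cong T_1$ when $k=1$ and $N\cong T_1^*$ when $k=-1$. When $k=1$, each slice has constants $a,b$ such that
\begin{equation}\label{ab}
q_\al(w)=-a\ip w\al w,\qquad v_\al(w)=-b\ip w\al w .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functional $\al\mapsto\ip{v_\al(w)}w$ is invariant under the stabilizer of $w$ in $K$, so it vanishes. Since $v_\al$ is holomorphic, polarization in $w$ gives $v_\al=0$.

(2) Let $H$ be the stabilizer of the unit vector $w$, and let it fix a nonzero vector $y$ in a summand $T_1$. The kernel of $\chi$ lies in $H$, so the character of $Z_K$ on $T_1$ is a power of $\chi$. That character is primitive, so $\chi$ is its $k$th power and $k=\pm1$.

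By transitivity there is a maximal torus $S$ of $K$ for which $w$ is an extremal weight vector, of weight $\theta$, say. Since $S=(S\cap H)Z_K$, the vector $y$ has weight $k\theta$. Order the roots of $K$ so that $k\theta$ is dominant.

Suppose that the root vector of some positive root $\gamma$ does not annihilate $y$. If $\gamma\perp\theta$, then the three-dimensional subgroup belonging to $\gamma$ fixes $w$, and hence fixes $y$, which is absurd. Otherwise $k\theta+\gamma$ is a weight of $T$, hence a root of $\g_\C$, whose Cartan integer with $\gamma$ is at least $3$. This too is impossible, since $\g_\C$ has no factor of type $G_2$.

So $T_1$ has highest weight $k\theta$, and is isomorphic to $N$ or $N^*$. Thus $K$ is transitive on spheres in $T_1$, and the corresponding factor of $D$ is a ball.

Let $k=1$. Equivariance under $Z_K$ shows that $q$ and $v$ involve only $T_1$. Each of them lies in the one-dimensional space $\operatorname{Hom}_{U(n)}(S^2\C^n,\C^n\otimes\C^n)$. This gives \eqref{ab}.
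\end{proof}

\begin{proposition}\label{caseI}
If $\Omega$ is a royal manifold of cohomogeneity one and $T^H=0$, then $k=2$ and $q\ne0$.
\end{proposition}

\begin{proof}
Suppose not. By Lemmas \ref{normal} and \ref{dichotomy}, $v=0$ and $q$ is even. So the slices $\sigma(w)$ and $\sigma(-w)$ have the same data. Choose $\nu\in Z_K$ with $\chi(\nu)=-1$. By Lemma \ref{fibration}, the formula $\tau(gx)=g\nu x$, for $g\in\Ga$ and $x\in E$, defines a real-analytic diffeomorphism of $\Omega$. It sends $g\sigma(w)$ to $g\sigma(-w)$, so it is holomorphic by Lemma \ref{normal}(1). Thus $\tau$ is a nontrivial automorphism fixing $D$ pointwise, a contradiction.
\end{proof}

\begin{proposition}\label{caseII}
If $\Omega$ is a royal manifold of cohomogeneity one and $T^H\ne0$, then $\Omega\cong W^n_R\times D'$ for some $R\in(1,\infty]$.
\end{proposition}

\begin{proof}
\emph{Step 1: the local model.} We use Lemma \ref{dichotomy}(2). If $k=-1$, then $q=v=0$. If $k=1$, then for $\al\in T_1$ equation \eqref{form} becomes
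\[
f_\al=-(\ip z\al z+a\ip w\al w)\,\partial_z-(\ip z\al w+\ip w\al z+b\ip w\al w)\,\partial_w,
\]
where $z$ is the coordinate on $T_1$. Let $t$ satisfy $t^2=a+bt$. The slice $w\mapsto(-tw,w)$ then has $q=0$ and $v_\al(w)=-(b-2t)\ip w\al w$.

So, after rescaling, $\Omega$ has a slice $\sigma$ with the same data as the fiber over $0$ in one of the manifolds
\[
\text{(a) }\ Y=T^*\B_n\times D',\qquad\text{(b) }\ Y=T\B_n\times D',\qquad\text{(c) }\ Y=W^n_\infty\times D'.
\]
Each has the form $Y=\Ga\times_KN$. In case (c) there are two such slices, corresponding to $(0,w)$ and $(w,0)$, which are interchanged by the flip $(z,u)\mapsto(u,z)$. We take for $\sigma$ one with the larger radius. Let $r$ be the radius of $\sigma$, and let $Y_r=\Ga\times_KN_r$.

\emph{Step 2: $Y_r$ embeds in $\Omega$.} Define $\Psi:Y_r\to\Omega$ by $\Psi(g\cdot w)=g\sigma(w)$. This map is holomorphic by Lemma \ref{normal}(1), and is locally biholomorphic by Lemma \ref{continue}. So $\g_{\Psi(y)}=\g_y$.

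In cases (a) and (b), $\g_y$ determines the base point of $y$ in $D$, and $\sigma$ is injective. So $\Psi$ is injective. In case (c), injectivity can fail only if $\Psi$ identifies a point having $z\ne u$ with its flip. Since $\g_\C$ spans the tangent space at such a point, $\Psi$ would then be flip-invariant near it. It would therefore be flip-invariant on the connected set $Y_{\min(r,1)}$, contrary to injectivity near $0$. Let $U=\Psi(Y_r)$.

\emph{Step 3: boundary points of $U$.} Let $x\in\partial U$. Write $x=\lim x_j$, where $x_j=g_j\sigma(t_jw)$, $|w|=1$ and $t_j\geq 0$. Properness forces $t_j\to r$. We claim that the points $g_j0$ stay in a compact subset of $D$.

The symmetry of $D'$ at the $D'$-component of $g_j0$ fixes $x_j$. By properness these symmetries lie in a compact set, and so do the $D'$-components.

Let $z_j$ be the $\B_n$-component of $g_j0$. In case (c), let $u_j\in\PP^n$ be the second coordinate of $\Psi^{-1}(x_j)$. In the other cases put $u_j=z_j$. Represent these points by unit vectors of $\C^{n+1}$. Passing to a subsequence, suppose that $z_j\to z\in\partial\B_n$ and $u_j\to u$.

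For each linear functional $\xi$ with $\xi(u_j)=0$, the field induced by the matrix $\xi(\cdot)z_j$ vanishes at $x_j$. Hence $\xi(\cdot)z\in\g_x$ whenever $\xi(u)=0$. If $[u,z]=0$, then $i[\,\cdot\,,z]z$ is a nonzero nilpotent element of $\g$ that vanishes at $x$. This contradicts the compactness of $\Ga_x$. Now $[u,z]=0$ in cases (a) and (b). By \eqref{delta} it also holds in case (c), unless $r=1$.

There remains case (c) with $r=1$ and $u\ne z$. Here $u\in\overline\B_n$. If $u\in\partial\B_n$, then $\g_x$ contains the limit of the stabilizers of the pairs $(z_j,u_j)$, which is the stabilizer of $(z,u)$. So $\Ga_x$ contains a hyperbolic one-parameter group, which is impossible. Suppose that $u\in\B_n$. A convergent sequence in $\Ga$ then moves the $x_j$ onto the second slice, with parameters tending to the unit sphere. That slice has radius at least $1$ by Step 2, and at most $1$ by our choice of $\sigma$. It is therefore proper by Lemma \ref{continue}, a contradiction. This proves the claim.

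After a translation we may thus assume that $x=\lim\sigma(t_jw)$. By Lemma \ref{continue}, $r=\infty$.

\emph{Step 4: $\Ga x$ is not a hypersurface.} In case (c) we have $f_w=-t_jZ$ at $\sigma(t_jw)$, and so $Z(x)=0$. Then $x$ is fixed by the maps $\rho_\eta$ as well as by the stabilizer $H$ of $w$. Thus $\dim\Ga_x>\dim H$.

In cases (a) and (b), $\g_{\sigma(tw)}$ is independent of $t>0$, and so is contained in $\g_x$. Since $Z$ is transversal to the orbit of $\sigma(w)$, it follows that $\g+\R Z+\g_x=\g_\C$. If $\Ga x$ were a hypersurface, then $\g_\C$ would span $T_x\Omega$. The points $\exp(tZ)gx$, with $(t,g)$ near $(0,1)$, would then fill a neighborhood of $x$. One of them would be $\sigma(t_jw)$. This gives $gx=\sigma(e^{-t}t_jw)\in U$, which is false.

\emph{Step 5: $U=\Omega$.} Suppose not. By Step 4, $\Omega/\Ga=[0,1]$ and $\Omega\setminus U$ is a single orbit of real codimension at least two. Such a set is removable for bounded holomorphic functions \cite[Appendix 1]{Ch}. So the projection $U\to D$ extends to an equivariant holomorphic map $\pi$ on $\Omega$. By Step 3 its values lie in $D$.

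The fiber $E=\pi^{-1}(0)$ is compact, since $E/K=\Omega/\Ga$. So $\pi$ is a proper submersion. As $D$ is convex, $(z,y)\mapsto\exp(e_z)y$ is an isomorphism $D\times E\to\Omega$ taking $D\times\{0\}$ to $D$. Letting $\rho_{-1}$ act on the factor $E$ alone gives a nontrivial automorphism that fixes $D$ pointwise, a contradiction.

Hence $\Omega\cong Y_r$. In cases (a) and (b), multiplication by $-1$ in the fibers is a nontrivial automorphism fixing $D$ pointwise. So is the flip in case (c) if $r\le1$. Therefore we are in case (c) with $r>1$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem B]
The listed manifolds have the stated properties by Section 1, in particular by Lemma \ref{sections} and Proposition \ref{royalmodels}. Conversely, let $\Omega$ be royal and of cohomogeneity one. If $T^H=0$, apply Propositions \ref{caseI} and \ref{synchronous}. Otherwise apply Proposition \ref{caseII}.
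\end{proof}

\begin{corollary}\label{surfaces}
The flatly fibered royal manifolds of \cite{ALY} are, up to isomorphism of the underlying manifolds, precisely $G_r$ for $0<r\le1$ and $W^1_R$ for $1<R\le\infty$.
\end{corollary}

\begin{proof}
Let $\Omega$ have a royal disc and a flat fibration by discs. By Lemma \ref{regular}, $\Omega=\Ga\times_KE_0$. Suppose that $K$ acts trivially on $E_0$. Then $E_0$ is transversal to $D$ and is a slice with $k=0$, so $q=v=0$. By Lemma \ref{normal}(1), $(g0,x)\mapsto gx$ is an isomorphism of the bidisc $D\times E_0$ onto $\Omega$. This is impossible for a royal manifold. So $K$ acts nontrivially on $E_0$, the action has cohomogeneity one, and Theorem B applies.

Conversely, $G_r$ and $W^1_R$ with $R<\infty$ are flatly fibered by the translates of $N_r$ and $N_R$ respectively. For $W^1_\infty$, use the translates of $\{(t/2,2t):t\in\D\}$. On this disc $\delta=\frac32|t|/(1-|t|^2)$, which increases from $0$ to $\infty$ with $|t|$.
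\end{proof}

\section{A characterization of $G$ via sharpness}

Write $C(\mu)=\tanh P(\mu)$. For $\al\in T$ we have $X_{i\al}=i(e_\al-f_\al)$, so \eqref{sharp} is equivalent to
\begin{equation}\label{sharp2}
f_\al(\mu)=C(\mu)\,e_\al(\mu).
\end{equation}

\begin{lemma}\label{leaf}
If an action has a flat fibration, then $N$ is irreducible, and the leaf $E_0$ is the image of a slice defined on a ball of finite radius.
\end{lemma}

\begin{proof}
Parametrize $E_0$ by a ball in $T_0E_0$ centered at $0$, so that $K$ acts linearly. By Lemma \ref{regular}, $\dim E_0=\dim N$, and $K$ either is transitive on spheres in $T_0E_0$ or acts trivially on the disc $E_0$. So $T_0E_0$ is irreducible. It suffices to show that it is not contained in $T$.

Suppose that it is. Then $K$ acts nontrivially on it, so the action has cohomogeneity one, and a principal isotropy group fixes a nonzero vector of $T$. Lemma \ref{dichotomy} gives $k=\pm1$. In the chart of Lemma \ref{normal}, the restriction of $w$ to $E_0$ is homogeneous of degree $k$ and has zero derivative at $0$. It therefore vanishes, contrary to $E_0\cap D=\{0\}$.
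\end{proof}

\begin{proof}[Proof of Theorem C]
In $M(\Delta)\times D'$ we have $C(0,w)=|w|$. By \eqref{model} and \eqref{eigen}, the action is sharp at every point off $D$.

Conversely, suppose that an action with a flat fibration is sharp at $\mu$. It is proper by Lemma \ref{regular}. We may assume that $\mu\in E_0$. By Lemma \ref{leaf}, $E_0=\sigma(N_r)$ for a slice $\sigma$. As the leaf is properly embedded, $r$ is the radius of $\sigma$. Write $\mu=\sigma(w)$ and $C=C(\mu)=|w|/r\in(0,1)$, and let $\al\ne0$ satisfy \eqref{sharp2}.

If $k\notin\{1,2\}$, then $f_\al$ vanishes on $E_0$ by Lemma \ref{normal}. By \eqref{sharp2}, $X_\al(\mu)=0$, which is impossible. So $k\in\{1,2\}$, the action has cohomogeneity one, and Lemma \ref{continue} gives
\[
q_\al(w)=C\al,\qquad v_\al(w)=0 .
\]

Suppose that $k=1$. Then $v$ vanishes identically. Indeed, either Lemma \ref{dichotomy}(1) applies, or \eqref{ab} holds, in which case the two equations above give $\ip w\al\ne0$ and $b=0$. The vector $w'=C^{-1/2}w$ has norm $C^{1/2}r<r$, and $q_\al(w')=\al$ because $q$ is quadratic. So $X_{i\al}$ vanishes at $\sigma(w')$, which is impossible.

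Thus $k=2$ and $q\ne0$. Normalize $\sigma$ as in Proposition \ref{synchronous}, so that $\Omega\cong M_r(\Delta)\times D'$ with $r\le1$. Now $C=|w|/r$ is an eigenvalue of $A_w$. By \eqref{eigen}, $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Statements (1) and (2) are equivalent by Theorem C. Also (1) implies (3), because $G$ is royal and is sharp at every point off $\mathcal R$.

Assume (3). By Corollary \ref{surfaces}, $\Omega$ is $G_r$ or $W^1_R$, with some flat fibration. Take $D=\D$. An orbit consists of weakly sharp points exactly when it contains a point at which $f_1=Ce_1$, where $C$ is the constant value of $C(\cdot)$ on the orbit. Off $D$, both surfaces have local coordinates $(z,u)$, unordered in the case of $G_r$, in which $e_1=(1,1)$ and $f_1=-(z^2,u^2)$. At $u=\infty$ the equation $f_1=Ce_1$ fails. So it holds exactly when
\begin{equation}\label{solutions}
u=-z,\qquad z^2=-C .
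\end{equation}

Suppose that $\Omega=G_r\subset G$. A point $(0,p)$ is fixed by $\rho_{-1}$, so the leaf through it meets $D$ at $0$. Hence the fibration is the standard one, and $C(0,p)=|p|/r$. By \eqref{solutions}, the point in question is $(z+u,zu)=(0,C)$. So $C=C/r$, and $r=1$.

Suppose that $\Omega=W^1_R$. We show that, for every flat fibration, exactly one orbit is weakly sharp. This excludes $W^1_R$, and also proves the last sentence of the theorem.

By Lemma \ref{leaf} and equivariance, $E_0=\{(at,bt):t\in\D\}$ for some $a\ne b$. The orbits correspond to the values $C=|t|\in[0,1)$. On such an orbit
\[
\delta=\frac{|b-a|\,C}{|1-\bar abC^2|},
\]
which tends to $R>1$ as $C\to1$. At the points \eqref{solutions}, $\delta=2\sqrt C/(1+C)\le1$. These two values agree for $C\in(0,1)$ if and only if $C$ is a zero of
\begin{multline*}
4|1-\bar abC^2|^2-|b-a|^2C(1+C)^2\\
=4-|b-a|^2C-2|a+b|^2C^2-|b-a|^2C^3+4|ab|^2C^4 .
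\end{multline*}
This polynomial is positive at $0$, and is negative just below $1$ because $R>1$. By Descartes' rule of signs it has at most two positive zeros, counted with multiplicity. So it has exactly one zero in $(0,1)$.
\end{proof}

\section{Two counterexamples}

\begin{proposition}
For $0<r<1$, the domain $G_r$ has properties {\rm(P1)} and {\rm(P2)} but is not isomorphic to $G$.
\end{proposition}

\begin{proof}
By Theorem B, $G_r$ is royal and is not isomorphic to $G$. Use coordinates $(s,p)$ on $G$. The function $s/2$ is a left inverse for $\mathcal R$, and all other orbits are hypersurfaces. This gives (P1).

The points of $G_r$ are
\[
(s,p)=\frac{(2(\al+\bar\al p_0),\ p_0+\al^2)}{1+\bar\al^2p_0},\qquad\al\in\D,\ |p_0|<r .
\]
Put $F=(p-s^2/4)/r$. Then
\[
|F|=\frac{|p_0|}r\,\frac{(1-|\al|^2)^2}{|1+\bar\al^2p_0|^2}\le\frac{|p_0|}r\left(\frac{1-|\al|^2}{1-r|\al|^2}\right)^2<1 .
\]
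So $F$ is a left inverse of $t\mapsto(0,rt)$, and the leaves of the flat fibration are geodesics. They have nontrivial stabilizers and partition $G_r$. Note that $|F|\to1$ forces $\al\to0$ and so $s\to0$. Also $|s|\to2$ forces $F\to0$.

For uniqueness, let $\phi:\D\to G_r$, with $\phi(0)=0$, parametrize a geodesic that meets $\mathcal R$ only at $0$ and has a nontrivial stabilizer. The stabilizer fixes $0$, so it contains some $\rho_\eta$ with $\eta\ne1$. Thus $\phi'(0)$ is an eigenvector of $\operatorname{diag}(\eta,\eta^2)$, and lies on a coordinate axis.

By the Schwarz lemma, two geodesics through $0$ with proportional derivatives have derivatives of equal length. So either $s\circ\phi/2$ or $F\circ\phi$ is a rotation of $\D$. In the first case $F\circ\phi$ tends to $0$ at the unit circle, so $\phi(\D)\subset\mathcal R$, which is excluded. In the second case $s\circ\phi$ tends to $0$ at the unit circle, so $\phi(\D)$ is the leaf through $0$. Since $\Ga$ is transitive on $\mathcal R$, (P2) follows.
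\end{proof}

\begin{proposition}
The surface $\Omega=\PP^2\setminus\overline G$ is a royal manifold and has orbits of real codimension one, but it is not listed in Theorem B. Thus properness cannot be omitted from that theorem.
\end{proposition}

\begin{proof}
The set $\overline G$ is compact in $\C^2$ and has connected complement. By Hartogs' theorem, every section of the anticanonical bundle $\mathcal O(3)$ over $\Omega$ extends to $\PP^2$. Hence every automorphism of $\Omega$ is projective. It preserves $\overline G$, and so preserves its interior $G$.

The automorphisms of $G$ are the projective maps induced by $\Aut\D$. Therefore $\Aut\Omega\cong\Aut\D$, and the disc $\{[\zeta^2:2\zeta:1]:\zeta\in\D\}$ is a royal variety. The orbits near this disc, other than the disc itself, are hypersurfaces. Finally, $\Omega$ contains the line at infinity, whereas no manifold listed in Theorem B contains a compact curve.
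\end{proof}

\begin{thebibliography}{99}
\bibitem{ALY} J. Agler, Z. Lykova and N. J. Young, A geometric characterization of the symmetrized bidisc, \emph{J. Math. Anal. Appl.} \textbf{473} (2019); arXiv:1901.03100.
\bibitem{Ak} D. N. Akhiezer, Equivariant completions of homogeneous algebraic varieties by homogeneous divisors, \emph{Ann. Global Anal. Geom.} \textbf{1} (1983), 49--78.
\bibitem{AS} D. V. Alekseevsky and A. F. Spiro, Compact homogeneous CR manifolds, arXiv:math/0012097.
\bibitem{BB} L. B\'erard-Bergery, Sur de nouvelles vari\'et\'es riemanniennes d'Einstein, \emph{Publ. Inst. \'Elie Cartan} \textbf{6} (1982), 1--60.
\bibitem{Be} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.
\bibitem{BBM} T. Bhattacharyya, A. Biswas and A. Maitra, On the geometry of the symmetrized bidisc, arXiv:2005.00289.
\bibitem{Ch} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.
\bibitem{GIL} L. Geatti, A. Iannuzzi and J.-J. Loeb, Hyperbolic manifolds whose envelopes of holomorphy are not hyperbolic, arXiv:math/0612182.
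\bibitem{GZ} G. Ghosh and W. Zwonek, $2$-proper holomorphic images of classical Cartan domains, arXiv:2303.11940.
\bibitem{Ha} J. Hano, On Kaehlerian homogeneous spaces of unimodular Lie groups, \emph{Amer. J. Math.} \textbf{79} (1957), 885--900.
\bibitem{Is} A. V. Isaev, Hyperbolic 2-dimensional manifolds with 3-dimensional automorphism group, \emph{Geom. Topol.} \textbf{12} (2008), 643--711; arXiv:math/0509030.
\bibitem{JP} M. Jarnicki and P. Pflug, On automorphisms of the symmetrized bidisc, \emph{Arch. Math.} \textbf{83} (2004), 264--266.
\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{Ko} S. Kobayashi, \emph{Hyperbolic Complex Spaces}, Springer, 1998.
\bibitem{Lo} O. Loos, \emph{Bounded Symmetric Domains and Jordan Pairs}, University of California, Irvine, 1977.
\bibitem{MZ} D. Montgomery and L. Zippin, \emph{Topological Transformation Groups}, Interscience, 1955.
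\bibitem{Na} K. Nakajima, Homogeneous hyperbolic manifolds and homogeneous Siegel domains, \emph{J. Math. Kyoto Univ.} \textbf{25} (1985), 269--291.
\bibitem{Pa} R. S. Palais, On the existence of slices for actions of non-compact Lie groups, \emph{Ann. of Math.} \textbf{73} (1961), 295--323.
\bibitem{Ta} R. Takagi, On homogeneous real hypersurfaces in a complex projective space, \emph{Osaka J. Math.} \textbf{10} (1973), 495--506.
\bibitem{Yo} N. J. Young, The automorphism group of the tetrablock, \emph{J. London Math. Soc.} \textbf{77} (2008), 757--770.
\end{thebibliography}
\end{document}
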